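\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\swapnumbers

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cJ{\mathcal J}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\def\dlog{\operatorname{dlog}}
\def\ord{\operatorname{ord}}
\def\hgt{\operatorname{ht}}
\def\ini{\operatorname{in}}
\def\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic foliations of higher rank.]{Cohomology and stability of logarithmic foliations of higher rank.}
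\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study foliations of any codimension defined by closed logarithmic one-forms, with arbitrary residues and arbitrarily singular poles, on a projective manifold with $b_1=0$. We prove that every rational one-form closed along the leaves is the restriction of a closed rational form if and only if the foliation has no factor of rank at most one. Under this condition, and a transversality condition in codimension one, all small deformations of the foliation are logarithmic, even when the manifold is also deformed. We compute the Zariski tangent space of the space of foliations at these points and give a criterion for smoothness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.} \label{introduction}

Let $X$ be a complex projective manifold with $H^1(X,\C)=0$, and let $F_1,\dots,F_m$ be equations of distinct prime divisors of $X$. The foliations in this article are defined by $q$ closed one-forms
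$$\eta_i=\sum_{j=1}^m \lambda_{ij}\ dF_j/F_j,\qquad \lambda_{ij}\in\C,\quad i=1,\dots,q,$$
or by the twisted $q$-form $\omega=F_1\cdots F_m\ \eta_1\wedge\dots\wedge\eta_q$. The stability problem asks when all the integrable forms close to $\omega$ are again of this kind. It is part of the problem of finding the irreducible components of the space of foliations.

For $q=1$, stability of the general logarithmic form is due to Calvo-Andrade \cite{Ca}. Cukierman, Gargiulo Acea and Massri \cite{CGM} proved it on $\P^n$ by computing a Zariski tangent space, which shows that the corresponding components are generically reduced. Mendson and Pereira \cite{MP} gave a proof through positive characteristic. In higher codimension on $\P^n$, foliations by fibers of rational maps are treated in \cite{CPV}, Gargiulo Acea \cite{Ga} computed the tangent space for $q=2$ under conditions on the degrees, and Cerveau and Lins Neto \cite[Theorem 5]{CL} obtained logarithmic components for all $q$. These theorems concern a general member of a family, whose poles have normal crossings and whose residues are general.

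For special members stability may fail. The cone over a logarithmic foliation of $\P^2$ with poles on four lines deforms to cones over foliations without algebraic leaves \cite{Jo}. This suggests a definition. We say that the foliation has \emph{higher rank} if, for every $k\ge1$, no $k$ independent linear combinations of the $\eta_i$ can be written with logarithms of functions coming from a variety of dimension at most $k+1$ (Definition \ref{rank}). This is a birational condition. For $q=1$ it says that $\eta_1$ does not come from a surface.

We will prove that higher rank is exactly the condition for stability over the function field. A rational one-form $\theta$ is closed along the leaves if $d\theta\wedge\eta_1\wedge\dots\wedge\eta_q=0$. Theorem \ref{main1} says that \emph{every such $\theta$ may be written as
$$\theta=du+\sum_a c_a\ dg_a/g_a+\sum_i h_i\ \eta_i,$$
with $c_a\in\C$ and $u$, $g_a$, $h_i$ rational functions, if and only if the foliation has higher rank.} There is no hypothesis on the poles, and no genericity or Diophantine hypothesis on the residues. Theorem \ref{nilpotent} is a version for forms of any degree.

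The geometric consequences are Theorems \ref{main2} and \ref{main3}. Suppose that the foliation has higher rank and satisfies the transversality condition of Definition \ref{nondeg}, which only involves generic points of divisors. Then \emph{every small deformation of the pair $(X,\omega)$ is logarithmic}, and the tangent space of the space of foliations at $\omega$ is given by an explicit formula. The poles need not be ample, or even movable, and their singularities are arbitrary. If no three of them contain a common subvariety of codimension two, and those that meet have different residues, then the space of foliations is smooth at $\omega$.

Relative cohomology with respect to a logarithmic one-form was studied by Berthier and Cerveau \cite{BC} under genericity and Diophantine conditions; see \cite{MS} and \cite{LS} for its relation to deformations. Simpson \cite{Si} proved Lefschetz theorems for the leaves of a holomorphic one-form, which are a topological counterpart of Theorem \ref{main1}. The idea that rigidity should follow from the absence of rank one factors comes from the theory of abelian group actions \cite{KS}.

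Our method is to let the residues vary. We identify the de Rham cohomology along the leaves with the cohomology of the operator $d+\sum s_i\eta_i$, where the $s_i$ are indeterminates. Complexes of this kind are familiar from the algebraic Mellin transform \cite{LSa} and from hyperplane arrangements \cite{CDFV}. Their fibers compute the cohomology of local systems of rank one, and the theorem of Budur and Wang \cite{BW} on jump loci lets us show that in low degrees only $s=0$ contributes.

The results do not cover foliations with a factor of rank at most one, some of which are known to be stable, such as the general ones with $q=1$ and $m\le 3$ on $\P^n$, $n\ge3$. The transversality condition cannot be removed from Theorem \ref{main2} (Example \ref{degenerate}); without it we only obtain the formal statement of Corollary \ref{formal}.

The two hypotheses are defined in Section \ref{logarithmic} and made explicit for general residues in Section \ref{general}. Section \ref{parametrization} introduces the parametrization of the logarithmic components. The cohomological results are proved in Sections \ref{cohomology} and \ref{oneforms}. In Section \ref{poles} we bound the poles of a deformation, and the proofs are completed in Section \ref{stability}.

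\section{Notation.} \label{notation}

\begin{flushleft}
$X$ = smooth irreducible complex projective variety of dimension $n$, with $H^1(X,\C)=0$.

\medskip
$K=\C(X)$, and $\Omega^j_K$ = rational $j$-forms on $X$.

\medskip
$\dlog f=df/f$, for $f\in K^*$.

\medskip
$\Lambda_K\subset\Omega^1_K$ = complex vector space spanned by all the $\dlog f$.

\medskip
$\cO_W\subset K$ = local ring of a prime divisor $W\subset X$, with uniformizer $x$.

A form is \emph{regular along $W$} if it is regular at the generic point of $W$.

\medskip
$M_W=\Omega^1_{\cO_W}+\cO_W\dlog x$, a free $\cO_W$-module of rank $n$ containing $\Lambda_K$.

The elements of its dual $M_W^*$ are derivations of $\cO_W$.
\end{flushleft}

\medskip
Taking residues shows that $\Lambda_K=\C\otimes_\Z(K^*/\C^*)$. Thus $\Lambda_K$ has a $\Q$-structure, and we may speak of \emph{rational} linear or affine subspaces. Writing $\delta\in\Lambda_K$ as $\sum c_a\dlog g_a$, with the $c_a$ independent over $\Q$, we see that $\delta$ is regular along $W$ if its residue along $W$ is zero.

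\begin{remark} \label{facts}
We will use two standard facts.

a) Every closed rational one-form is $du+\delta$, with $u\in K$ and $\delta\in\Lambda_K$. Indeed, since $H^1(X,\C)=0$, the group $H^1(U,\C)$ of an affine open set $U\subset X$ is spanned by logarithmic differentials of units, and it is computed by algebraic forms.

b) If a complex linear combination of forms $\dlog f\wedge\dlog g$ is the differential of a rational one-form, then it is zero. This holds because global logarithmic forms on a normal crossings compactification of $U$ inject into $H^*(U,\C)$, see \cite[3.2.13]{De2}.
\end{remark}

\section{Logarithmic foliations and their factors.} \label{logarithmic}

\begin{definition} \label{deflog}
A \emph{logarithmic foliation} of codimension $q$, $1\le q<n$, is given by a subspace $V\subset\Lambda_K$ with a basis $\eta_1,\dots,\eta_q$ such that
$$\eta=\eta_1\wedge\dots\wedge\eta_q\ne0.$$
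We denote by $D=D_1+\dots+D_m$ the reduced divisor of poles of the elements of $V$, by $F_j$ the canonical section of $\cO_X(D_j)$, and by $\lambda_{ij}$ the residue of $\eta_i$ along $D_j$. We set
$$F=\prod_j F_j,\qquad \hat\eta_i=(-1)^{i-1}\bigwedge_{k\ne i}\eta_k,\qquad \omega=F\,\eta\in H^0(X,\Omega^q_X(D)).$$
Thus $\eta_i\wedge\hat\eta_i=\eta$. A derivation $v$ is \emph{tangent} if $\eta_i(v)=0$ for all $i$. A \emph{first integral} is a function $c\in K$ with $dc\wedge\eta=0$.
\end{definition}

\begin{definition} \label{rank}
Let $V'\subset\Lambda_K$ be a subspace of finite dimension. Its \emph{hull} is the smallest rational linear subspace containing it. We denote by $\tau(V')$ the transcendence degree over $\C$ of the field generated by the $f\in K^*$ with $\dlog f$ in the hull of $V'$.

A \emph{factor} of $V$ is a non-zero subspace $V'\subset V$, and its \emph{rank} is $\tau(V')-\dim V'$. Let
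$$r(V)=\min_{0\ne V'\subset V}\ (\tau(V')-\dim V').$$
We say that $V$ has \emph{higher rank} if $r(V)\ge2$.
\end{definition}

A factor $V'$ is pulled back from a variety of dimension $\tau(V')$, where it defines a foliation whose leaves have dimension equal to its rank. In particular $0\le r(V)\le n-q$.

\begin{definition} \label{nondeg}
We say that $V$ is \emph{non-degenerate} if, for every prime divisor $W$ and every $u\in K^*$ with $\ord_Wu\ne0$, the forms $\dlog u,\eta_1,\dots,\eta_q$ are linearly independent in $M_W/xM_W$.
\end{definition}

Equivalently, $\dlog u\wedge\eta$ has a pole along every zero and every pole of $u$. For $W\not\subset D$ this says that $\eta$ restricts to a non-zero form on $W$, so that there is no invariant hypersurface outside $D$. For $W\subset D$ it excludes non-zero rational sections of non-trivial powers of the normal bundle of $W$ that are flat along the leaves.

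\begin{proposition} \label{local}
Suppose $V$ is non-degenerate, and let $W$ be a prime divisor.

a) If $W\not\subset D$, there is a tangent derivation $v$ of $\cO_W$ with $v(x)=1$.

b) If $\ord_Wu\ne0$, there is a tangent $v\in M_W^*$ with $v(u)=u$.

c) If $W\subset D$, choose the basis of $V$ so that $\eta_1$ has residue $1$ along $W$ and the other $\eta_i$ have residue $0$. Then $x\eta_1,\eta_2,\dots,\eta_q$ are part of a basis of $\Omega^1_{\cO_W}$.

d) The form $\omega$ does not vanish along $W$.
\end{proposition}

\begin{proof}
We have $M_W/xM_W=\Omega^1_{\C(W)}\oplus\C(W)\dlog x$, and the class of a regular form is its restriction to $W$. If $W\not\subset D$, the restrictions of the $\eta_i$ are independent. Hence $dx,\eta_1,\dots,\eta_q$ are part of a basis of $\Omega^1_{\cO_W}$, and the dual basis gives a). For b), complete $\dlog u,\eta_1,\dots,\eta_q$ to a basis of $M_W$. In c), the restrictions of $\eta_2,\dots,\eta_q$ are independent and $x\eta_1\equiv dx$ modulo $x\Omega^1_{\cO_W}$. These bases also give d).
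\end{proof}

\section{General residues.} \label{general}

This section is not used in the proofs of the main results. It shows that for general residues both hypotheses reduce to counting dimensions.

\begin{definition}
Let $\Lambda$ be the hull of $V$. We say that $V$ is \emph{irrational} if every rational subspace $\Lambda'\subset\Lambda$ satisfies $V\cap\Lambda'=0$ or $V+\Lambda'=\Lambda$. For a prime divisor $W$, let $\tau_W$ be the transcendence degree of the field generated by the restrictions $f|_W$, where $\dlog f\in\Lambda$ and $\ord_Wf=0$.
\end{definition}

If a rational space $\Lambda$ is given, all $V\in\Gr(q,\Lambda)$ outside countably many proper Schubert varieties are irrational with hull $\Lambda$. For $q=1$, every $V$ is irrational.

\begin{proposition} \label{irrational}
Suppose $V$ is irrational. Then

a) $r(V)=\tau(V)-q$.

b) If $\tau_W\ge q$ for every prime divisor $W$, then $V$ is non-degenerate.
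\end{proposition}

\begin{proof}
a) Let $V'$ be a factor whose hull $\Lambda'$ has codimension $c$ in $\Lambda$. Since $V+\Lambda'=\Lambda$, we have $\dim V'\le q-c$. Also $\tau(V')\ge\tau(V)-c$, so the rank of $V'$ is at least that of $V$.

b) We use the method of Ax \cite{Ax}. Fix $W$ and let $L=\C(W)(x)$. For $f=ax^k$ with $a\in\cO_W^*$ put $\ini(f)=a|_W\ x^k\in L^*$. The natural map $M_W/xM_W\to\Omega^1_L$ takes a basis to a basis, and takes $\dlog f$ to $\dlog\ini(f)$. Let $N\subset\Omega^1_L$ be the $L$-span of the image of $V$, and let
$$C=\{c\in L \ :\ dc\in N\},$$
a subfield which is algebraically closed in $L$.

Suppose the condition of Definition \ref{nondeg} fails for $W$ and $u$. Then $\dim N<q$ or $\ini(u)\in C-\C$. If $W\not\subset D$ the first alternative holds, since the image of $V$ is then contained in $\Omega^1_{\C(W)}$.

Choose a basis of $N$ consisting of the differentials of a transcendence basis of $C/\C$ and of images of elements of $V$. In either alternative, fewer than $q$ elements of $V$ are used. All the forms in this basis are closed, so the coefficients of any closed form of $N$ belong to $C$. Hence the $C$-linear map $V\otimes C\to\Omega^1_{L/C}$ is not injective.

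By \cite[Proposition 4]{Ro}, a relation $\sum c_a\dlog f_a=0$ in $\Omega^1_{L/C}$, with $c_a\in C$ independent over $\Q$, forces all the $f_a$ to be algebraic over $C$. So the kernel of $\Lambda\otimes C\to\Omega^1_{L/C}$ is $\Lambda'\otimes C$, where $\Lambda'$ is spanned by the $\dlog f\in\Lambda$ with $\ini(f)\in C$. Therefore $V\cap\Lambda'\ne0$, hence $V+\Lambda'=\Lambda$, and $N$ contains the image of $\Lambda$. This gives $\tau_W\le\dim N<q$ if $W\not\subset D$, and $\tau_W+1\le\dim N\le q$ if $W\subset D$. Both contradict the hypothesis.
\end{proof}

\begin{example} \label{examples}
In each of the following cases, a very general $q$-dimensional space of logarithmic forms with poles on $D$ is non-degenerate and has higher rank.

a) $n\ge q+2$, and the $D_j$ are any prime divisors in one ample linear system, with no point common to all of them. The map $(F_1:\dots:F_m)$ is finite, so $\tau(V)=n$ and $\tau_W=n-1$.

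b) $D$ is any arrangement of hyperplanes in $\P^n$ whose equations span a space of dimension $k\ge q+3$. Here $\tau(V)=k-1$ and $\tau_W\ge k-2$.

c) $X=\overline M_{0,n+3}$ with $n\ge q+2$, and $D$ is the boundary. Cross-ratios give $\tau(V)=n$ and $\tau_W=n-1$.
\end{example}

\section{The space of foliations and its logarithmic points.} \label{parametrization}

A $q$-form $\alpha$, possibly with values in a line bundle, is \emph{integrable} if
\begin{equation} \label{frobenius}
i_\xi\alpha\wedge\alpha=0,\qquad i_\xi\alpha\wedge d\alpha=0
\end{equation}
for all local $(q-1)$-vector fields $\xi$. We use the same definition for relative forms over a base scheme. The first equations are the Pl\"ucker relations. Over a local ring in which some coefficient of $\alpha$ is a unit, \eqref{frobenius} says that $\alpha=\alpha_1\wedge\dots\wedge\alpha_q$ for one-forms $\alpha_i$ with $d\alpha_i\wedge\alpha=0$.

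\begin{definition}
Let $\cF_q(X,D)\subset\P H^0(X,\Omega^q_X(D))$ be the locally closed subscheme defined by \eqref{frobenius} and by the condition that the zeros have codimension at least two. We write
$$T(\omega)=\{\alpha\in H^0(X,\Omega^q_X(D))\ :\ \omega+\epsilon\alpha\text{ is integrable modulo }\epsilon^2\},$$
so that $T(\omega)/\C\omega$ is the Zariski tangent space at a point $\omega\in\cF_q(X,D)$.
\end{definition}

\begin{definition} \label{rho}
Let $\Lambda(D)\subset\Lambda_K$ be the space of forms with no poles outside $D$. It has dimension at most $m$. Define the rational map
$$\rho:\ \P(D):=\Gr(q,\Lambda(D))\times\prod_{j=1}^m\P H^0(X,\cO_X(D_j))\ \dashrightarrow\ \P H^0(X,\Omega^q_X(D)),$$
$$\rho(V,G_1,\dots,G_m)=G_1\cdots G_m\ \bigwedge_{i=1}^q\Big(\eta_i+\sum_j\lambda_{ij}\dlog(G_j/F_j)\Big),$$
where $\eta_1,\dots,\eta_q$ is a basis of $V$, with residues $\lambda_{ij}$.
\end{definition}

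The image of $\rho$ consists of integrable forms, and $\rho(V,F_1,\dots,F_m)=\omega$. Replacing $\eta_i$ by $\eta_i+\epsilon\delta_i$, with $\delta_i\in\Lambda(D)$, and $F_j$ by $F_j+\epsilon F'_j$, we find that the derivative of $\rho$ at this point takes the values
\begin{equation} \label{derivative}
F\Big(h\,\eta+\sum_i(du_i+\delta_i)\wedge\hat\eta_i\Big),\qquad h=\sum_j\frac{F'_j}{F_j},\qquad u_i=\sum_j\lambda_{ij}\frac{F'_j}{F_j}.
\end{equation}

\section{Cohomology along the leaves.} \label{cohomology}

The hypothesis $H^1(X,\C)=0$ is not needed in this section.

\begin{definition}
We denote by $H^j(V)$ the cohomology of the quotient of $(\Omega^\bullet_K,d)$ by the ideal generated by $V$. A class in $H^j(V)$ is represented by a $j$-form $\theta$ such that
$$d\theta=\sum_i\eta_i\wedge\beta_i$$
for some $j$-forms $\beta_i$. We put $\partial_i[\theta]=[\beta_i]$.
\end{definition}

The next Proposition shows in particular that the $\partial_i$ are well defined and commute. Let $S=\C[s_1,\dots,s_q]$ be the ring of polynomial functions on $V$, and let $\fm=(s_1,\dots,s_q)$.

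\begin{proposition} \label{koszul}
a) Let $P$ be the complex of free $S$-modules
$$P=\Omega^\bullet_K\otimes_\C S,\qquad\text{with differential }\ d+\sum_is_i\,\eta_i\wedge.$$
Then $H^i(P)=0$ for $i<q$, and $H^{q+j}(P)\cong H^j(V)$. Under this isomorphism $s_i$ acts as $-\partial_i$.

b) Let $U$ be a smooth affine variety, and let $\gamma_0,\gamma_1,\dots,\gamma_e$ be closed regular one-forms on $U$, with $\gamma_1,\dots,\gamma_e$ independent at every point. Then the complex $\Omega^\bullet(U)[t_1,\dots,t_e]$, with differential $d+(\gamma_0+\sum_at_a\gamma_a)\wedge$, is exact in degrees less than $e$.
\end{proposition}

\begin{proof}
a) Filter $P$ by the degree in $s$ minus the degree of the form. This increasing filtration is exhaustive and bounded below, and $d$ lowers it by one. The graded differential is therefore $\sum s_i\eta_i\wedge$. Choosing a complement to the span of the $\eta_i$, we see that the graded complex is the Koszul complex of $s_1,\dots,s_q$ tensored with the exterior algebra of the complement. Its cohomology is $\eta\wedge\Omega^\bullet_K$, in degree zero with respect to $s$.

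Now $\eta\wedge\Omega^\bullet_K$ is a subcomplex of $P$, so its inclusion is a quasi-isomorphism. The map $\theta\mapsto\eta\wedge\theta$ identifies this subcomplex, up to sign and a shift by $q$, with the complex defining $H^j(V)$. Finally, if $d\theta=\sum\eta_k\wedge\beta_k$, the differential of $\hat\eta_i\wedge\theta$ in $P$ is $s_i\,\eta\wedge\theta+\eta\wedge\beta_i$.

b) The same filtration shows that the complex is quasi-isomorphic to its subcomplex $\gamma_1\wedge\dots\wedge\gamma_e\wedge\Omega^\bullet(U)$.
\end{proof}

We now study the fibers of $P$. We need the following result of Budur and Wang \cite[Theorem 1.1]{BW}: \emph{if $U$ is a smooth complex quasi-projective variety and $i\ge0$, the characters $\chi:H_1(U,\Z)\to\C^*$ whose local system $L_\chi$ satisfies $H^i(U,L_\chi)\ne0$ form a finite union of translates of algebraic subtori by torsion points.}

\begin{lemma} \label{jump}
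Let $\Lambda\subset\Lambda_K$ be a rational subspace of finite dimension, and let $U\subset X$ be an affine open set on which its elements are regular. Then
$$J^i(U)=\{\gamma\in\Lambda\ :\ H^i(\Omega^\bullet(U),d+\gamma\wedge)\ne0\}$$
is a countable union of rational affine subspaces of $\Lambda$.
\end{lemma}

\begin{proof}
The connection $d+\gamma$ has regular singularities. By Deligne's comparison theorem \cite[II.6.2]{De1}, its algebraic de Rham cohomology is the cohomology of the local system with monodromy $c\mapsto\exp(-\int_c\gamma)$. A torsion translate of a subtorus is defined by finitely many equations $\chi(c)=\zeta$, with $c\in H_1(U,\Z)$ and $\zeta$ a root of unity. The linear form $\gamma\mapsto\frac1{2\pi\sqrt{-1}}\int_c\gamma$ is defined over $\Q$, and the claim follows.
\end{proof}

\begin{proposition} \label{fibers}
Let $\fp\ne\fm$ be a prime ideal of $S$, with residue field $\kappa(\fp)$. Then
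$$H^i(P\otimes_S\kappa(\fp))=0\qquad\text{for }\ i+\hgt\fp<q+r(V).$$
\end{proposition}

\begin{proof}
Let $Z\subset V$ be the subvariety defined by $\fp$, and let $k=\dim Z=q-\hgt\fp$. Let $\Lambda$ be the hull of $V$. Write the smallest rational \emph{affine} subspace of $\Lambda$ containing $Z$ as $\gamma_0+\Lambda_Z$, with $\gamma_0$ a rational point and $\Lambda_Z$ a rational linear subspace. Put $e=\tau(\Lambda_Z)$. We claim that
\begin{equation} \label{e}
e\ge k+r(V).
\end{equation}
If $k\ge1$, the differences of points of $Z$ span a factor $V'\subset\Lambda_Z$ of dimension at least $k$, so $e\ge\tau(V')\ge k+r(V)$. If $k=0$, then $Z$ is a point other than the origin. It spans a factor $V'\subset\C\gamma_0+\Lambda_Z$, so $e+1\ge\tau(V')\ge1+r(V)$. This proves \eqref{e}, and it is enough to show the vanishing for $i<e$.

Choose algebraically independent $g_1,\dots,g_e\in K^*$ with $\gamma_a=\dlog g_a\in\Lambda_Z$. Consider the affine open sets $U\subset X$ on which the elements of $\Lambda$ are regular and $\gamma_1,\dots,\gamma_e$ are everywhere independent. The complex $P\otimes\kappa(\fp)$ is the filtered union of the complexes $\Omega^\bullet(U)\otimes_\C\kappa(\fp)$, so we may fix such a $U$ and prove the vanishing for it.

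Observe that, for the complexes $(\Omega^\bullet(U),d+\gamma\wedge)$ with $\gamma$ in an irreducible subvariety of $\Lambda$, the cohomology has the same dimension at the generic point and at a very general closed point. Indeed, all the data are defined over a countable algebraically closed field $k_0\subset\C$. Both complexes are obtained by extension of scalars from the complex at the generic point over $k_0$.

Suppose that $H^i(\Omega^\bullet(U)\otimes\kappa(\fp))\ne0$. Then a very general point of $Z$ lies in $J^i(U)$. By Lemma \ref{jump}, $Z$ lies in a single rational affine subspace contained in $J^i(U)$. By minimality,
$$\gamma_0+\Lambda_Z\subset J^i(U).$$
On the other hand, localizing Proposition \ref{koszul} b) at the generic point of $\C^e$, we see that $\gamma_0+\sum t_a\gamma_a\notin J^i(U)$ for very general $t\in\C^e$ if $i<e$. Therefore $i\ge e$.
\end{proof}

\begin{theorem} \label{nilpotent}
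For every logarithmic foliation $V$ and every $j<r(V)$, each element of $H^j(V)$ is annihilated by all the monomials in $\partial_1,\dots,\partial_q$ of sufficiently high degree.
\end{theorem}

\begin{proof}
By Proposition \ref{koszul} a), we must show that for $i<q+r(V)$ the $S$-module $H^i(P)$ has no associated prime other than $\fm$. Suppose this is false. Take the smallest $i$ for which it fails, and an associated prime $\fp\ne\fm$ of $H^i(P)$. The localized complex $P_\fp$ has no cohomology in degrees less than $i$, so
$$\operatorname{Ext}^i_{S_\fp}(\kappa(\fp),P_\fp)=\operatorname{Hom}_{S_\fp}(\kappa(\fp),H^i(P)_\fp)\ne0.$$
The ring $S_\fp$ is regular, so $\kappa(\fp)$ has a self-dual Koszul resolution of length $\hgt\fp$. Since $P_\fp$ is a bounded complex of free modules, this identifies the left hand side with $H^{i-\hgt\fp}(P\otimes\kappa(\fp))$. That group is zero by Proposition \ref{fibers}, a contradiction. No finite generation of the modules is used here.
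\end{proof}

\begin{corollary} \label{constants}
If $r(V)\ge1$, every first integral is constant.
\end{corollary}

\begin{proof}
The first integrals form the field $H^0(V)$, and the $\partial_i$ are locally nilpotent derivations of it. A locally nilpotent derivation of a domain of characteristic zero annihilates the units. Hence $dc=\sum\partial_i(c)\,\eta_i=0$ for all $c\in H^0(V)$.
\end{proof}

Theorem \ref{nilpotent} also computes the cohomology along the leaves by adjoining logarithms to $K$.

\begin{corollary}
For $j<r(V)$, the space $H^j(V)$ is isomorphic to the $j$-th cohomology of the differential algebra $\Omega^\bullet_K[z_1,\dots,z_q]$ with $dz_i=\eta_i$.
\end{corollary}

\begin{proof}
By Theorem \ref{nilpotent}, the map $R\Gamma_\fm(P)\to P$ is an isomorphism on cohomology in degrees less than $q+r(V)$. We have $R\Gamma_\fm(P)=P\otimes_SH^q_\fm(S)[-q]$, and $H^q_\fm(S)\cong\C[z_1,\dots,z_q]$ with $s_i$ acting as $\partial/\partial z_i$.
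\end{proof}

\section{One-forms closed along the leaves.} \label{oneforms}

\begin{theorem} \label{main1}
For a logarithmic foliation $V$ the following conditions are equivalent:

a) $V$ has higher rank.

b) Every $\theta\in\Omega^1_K$ with $d\theta\wedge\eta=0$ may be written as
$$\theta=du+\delta+\sum_ih_i\,\eta_i,\qquad u,h_i\in K,\quad\delta\in\Lambda_K.$$
\end{theorem}

\begin{proof}
Assume a). Let $H_0\subset H^1(V)$ be the set of classes of closed forms. By Remark \ref{facts} a), we have to show that $H_0=H^1(V)$. By Theorem \ref{nilpotent} and induction on the order of nilpotence, it suffices to prove that $[\theta]\in H_0$ whenever $\partial_i[\theta]\in H_0$ for all $i$.

For such a $\theta$ we have
$$d\theta=\sum_i\eta_i\wedge\gamma_i+\sum_{i<k}c_{ik}\ \eta_i\wedge\eta_k,$$
with $\gamma_i$ closed and $c_{ik}\in K$. Differentiating and contracting with tangent derivations shows that the $c_{ik}$ are first integrals. They are constant by Corollary \ref{constants}, so we may absorb the last sum into the $\gamma_i$. Write $\gamma_i=du_i+\delta_i$ with $\delta_i\in\Lambda_K$. Then
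$$d\Big(\theta+\sum_iu_i\,\eta_i\Big)=\sum_i\eta_i\wedge\delta_i,$$
and the right hand side is zero by Remark \ref{facts} b). Thus $[\theta]\in H_0$.

Conversely, suppose $r(V)\le1$. We first find algebraically independent $y,c\in K$ with
$$dy\wedge\eta\ne0,\qquad dc\wedge dy\wedge\eta=0.$$
If there is a non-constant first integral $c$, take any $y$ with $dy\wedge\eta\ne0$. Otherwise there is no factor of rank zero, since the functions in its hull would be first integrals. So some factor $V'$ has $\tau(V')=\dim V'+1\ge2$, and we take $y,c$ independent with $\dlog y$ and $\dlog c$ in the hull of $V'$.

For general $a\in\C$, let $W$ be a component of the divisor $y=a$ on which $c$ is non-constant and $dy\wedge\eta$ is non-zero, and along which $c$ and the $\eta_i$ are regular. The form $\theta=c\ dy/(y-a)$ satisfies $d\theta\wedge\eta=0$. Suppose it is as in b), and evaluate it on a tangent derivation $v$ of $\cO_W$ with $v(y)=1$:
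$$c/(y-a)=v(u)+\delta(v).$$
If $u$ had a pole along $W$, the right hand side would have a pole of order at least two. So $u$ is regular along $W$, and $c|_W$ is the residue of $\delta$, a constant. This is a contradiction.
\end{proof}

In what follows, $A$ denotes an Artinian local $\C$-algebra with residue field $\C$, and forms are relative to $A$. A \emph{small extension} is a quotient $A\to A'=A/\C\epsilon$, where $\epsilon\ne0$ is annihilated by the maximal ideal.

\begin{corollary} \label{formal}
Suppose $V$ has higher rank. Let $\omega_A\in\Omega^q_K\otimes A$ be an integrable form whose reduction is a non-zero $K$-multiple of $\eta$. Then
\begin{equation} \label{closedA}
\omega_A=\sigma_A\ \eta_{1,A}\wedge\dots\wedge\eta_{q,A},
\end{equation}
where $\sigma_A\in K\otimes A$ and the $\eta_{i,A}$ are closed one-forms lifting the $\eta_i$. Moreover, any such expression over a quotient of $A$ lifts to $A$.
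\end{corollary}

\begin{proof}
It is enough to lift an expression along a small extension $A\to A'$. Lift the $\eta_{i,A'}$ to closed forms $\tilde\eta_i$, using a linear section of $A\to A'$. The module spanned by the factors of the decomposable form $\omega_A$ has a basis $\tilde\eta_i+\epsilon\theta_i$, with $\theta_i\in\Omega^1_K$. Integrability gives $d\theta_i\wedge\eta=0$. By Theorem \ref{main1}, $\theta_i=\theta'_i+\sum_kh_{ik}\eta_k$ with $\theta'_i$ closed. The closed forms $\tilde\eta_i+\epsilon\theta'_i$ are a basis of the same module.
\end{proof}

\section{Poles of a deformation.} \label{poles}

Throughout this section $V$ is non-degenerate. We start with deformations of first order.

\begin{proposition} \label{firstorder}
Let $\theta_i=du_i+\delta_i$ with $u_i\in K$ and $\delta_i\in\Lambda_K$, let $h\in K$, and put
$$\beta=h\,\eta+\sum_i\theta_i\wedge\hat\eta_i.$$

a) Let $W\not\subset D$. Then $\beta$ is regular along $W$ if and only if $h$ and all the $u_i$ and $\delta_i$ are.

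b) Let $W=D_j$. Then $x\beta$ is regular along $W$ if and only if $xh$ and all the $u_i-\lambda_{ij}h$ are.
\end{proposition}

\begin{proof}
For a tangent derivation $v$ we have $i_v\beta=\sum_i\theta_i(v)\,\hat\eta_i$.

a) Suppose $\beta$ is regular, and take $v$ as in Proposition \ref{local} a). The $\hat\eta_i$ are part of a basis of the regular $(q-1)$-forms, so $\theta_i(v)=v(u_i)+\delta_i(v)$ is regular. A pole of $u_i$ would give $v(u_i)$ a pole of order at least two, while $\delta_i(v)$ has at most a simple pole. So $u_i$ is regular, and then the residue of $\delta_i$ is zero. It follows that $h\eta$ is regular, hence so is $h$. The converse is clear.

b) The statement does not depend on the basis of $V$, so we choose it as in Proposition \ref{local} c). Then $\hat\eta_1,x\hat\eta_2,\dots,x\hat\eta_q$ are part of a basis of the regular $(q-1)$-forms. Suppose $x\beta$ is regular. For every tangent $v\in M_W^*$, the functions $x\theta_1(v)$ and $\theta_i(v)$, $i\ge2$, are then regular, and so are the $\delta_i(v)$. If $u_i$ has a pole, we may choose $v$ with $v(u_i)=u_i$ by Proposition \ref{local} b). Therefore
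\begin{equation} \label{bound}
xu_1,\ u_2,\ \dots,\ u_q\ \in\ \cO_W.
\end{equation}
The other condition in b) also implies \eqref{bound}, so we may assume \eqref{bound} in proving the equivalence. Modulo regular forms we then have
$$x\beta\equiv xh\,\eta+x\,du_1\wedge\hat\eta_1\equiv xh\,\eta-xu_1\dlog x\wedge\hat\eta_1\equiv(h-u_1)\ x\eta.$$
Since $x\eta$ is regular and does not vanish along $W$, the form $x\beta$ is regular if and only if $h-u_1$ is.
\end{proof}

\begin{proposition} \label{allorders}
Let $X_A$ be a flat deformation of $X$ over $A$, let $\cN_A$ be a line bundle lifting $\cO_X(D)$, and let $\omega_A\in H^0(X_A,\Omega^q_{X_A/A}\otimes\cN_A)$ lift $\omega$. Suppose that $\omega_A$ has an expression \eqref{closedA} at the generic point. Then $\sigma_A$ is a global section of $\cN_A$, and the $\sigma_A\,\eta_{i,A}$ are global sections of $\Omega^1_{X_A/A}\otimes\cN_A$.
\end{proposition}

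\begin{proof}
Since $X$ is smooth, $X_A$ is locally a trivial deformation. It is therefore enough to check regularity along each prime divisor $W$. Let $\cO_A\cong\cO_W\otimes A$ be the local ring of $X_A$ along $W$, and trivialize $\cN_A$ there. We claim that
\begin{equation} \label{normalform}
\eta_{i,A}=\ell_i\dlog x_A+\gamma_i,
\end{equation}
where $x_A\in\cO_A$ lifts $x$, the $\gamma_i$ are closed and regular, $\ell_i\in A$, and $\ell_i=0$ if $W\not\subset D$.

Put $y_A=x_A$ if $W\subset D$ and $y_A=1$ otherwise. If the claim holds, then $y_A\,\eta_{1,A}\wedge\dots\wedge\eta_{q,A}$ and $\omega_A$ are proportional regular forms, and each has a unit coefficient by Proposition \ref{local} d). Hence
\begin{equation} \label{unit}
\sigma_A=w_A\,y_A,\qquad w_A\in\cO_A^*,
\end{equation}
and the Proposition follows.

We prove the claim by induction on the length of $A$. Let $A\to A'$ be a small extension, and suppose \eqref{normalform} and \eqref{unit} hold over $A'$. Choose lifts $\tilde x$, $\tilde\ell_i$, $\tilde\gamma_i$, $\tilde w$ of these data, with $\tilde\gamma_i$ closed. They define forms $\tilde\eta_i$ and an element $\tilde y$. We have
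$$\eta_{i,A}=\tilde\eta_i+\epsilon\theta_i,\qquad\sigma_A=\tilde w\tilde y\,(1+\epsilon h),$$
with $\theta_i\in\Omega^1_K$ closed and $h\in K$. Thus
$$\omega_A-\tilde w\tilde y\ \tilde\eta_1\wedge\dots\wedge\tilde\eta_q=\epsilon\,\tilde w\tilde y\Big(h\,\eta+\sum_i\theta_i\wedge\hat\eta_i\Big).$$
The left hand side is regular, so Proposition \ref{firstorder} applies. If $W\not\subset D$, the $\theta_i$ are regular and we are done. If $W=D_j$, then $xh$ is regular, and $\theta_i-\lambda_{ij}\,dh-c_i\dlog x$ is regular for some $c_i\in\C$. We obtain \eqref{normalform} with $x_A=\tilde x(1+\epsilon h)$ and $\ell_i=\tilde\ell_i+\epsilon c_i$.
\end{proof}

\section{Stability and the tangent space.} \label{stability}

\subsection{Stability.}

\begin{theorem} \label{main2}
Let $V$ be a non-degenerate logarithmic foliation of higher rank on $X$. Let $\cX\to B$ be a smooth projective morphism of schemes of finite type over $\C$, let $\cN$ be a line bundle on $\cX$, and let $\omega_B\in H^0(\cX,\Omega^q_{\cX/B}\otimes\cN)$ be integrable. Suppose that the fiber of $(\cX,\cN,\omega_B)$ over a point $0\in B$ is $(X,\cO_X(D),\omega)$.

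Then, after replacing $B$ by an \'etale neighborhood of $0$,
$$\omega_B=\sigma\ \eta_{1,B}\wedge\dots\wedge\eta_{q,B},$$
where $\sigma\in H^0(\cX,\cN)$ extends $F$, and the $\eta_{i,B}$ are closed relative one-forms extending the $\eta_i$, with $\sigma\eta_{i,B}$ regular. In particular, $\omega_b$ defines a logarithmic foliation of $\cX_b$ for all $b$ near $0$.
\end{theorem}

\begin{proof}
Consider the functor that assigns to a $B$-scheme the set of tuples $(\sigma,\alpha_1,\dots,\alpha_q)$, where $\sigma$ is a section of the pull-back of $\cN$, the $\alpha_i$ are sections of the pull-back of $\Omega^1_{\cX/B}\otimes\cN$, and
$$\sigma\,d\alpha_i=d\sigma\wedge\alpha_i,\qquad\alpha_1\wedge\dots\wedge\alpha_q=\sigma^{q-1}\omega_B.$$
These equations are independent of local trivializations of $\cN$. Sections of a vector bundle on $\cX$ are represented by an affine $B$-scheme of finite type \cite[7.7.6]{EGA}. Hence our functor is represented by a $B$-scheme $B'$ of finite type. It has the point $0'=(F,F\eta_1,\dots,F\eta_q)$ over $0$.

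Apply Corollary \ref{formal} successively to the infinitesimal neighborhoods of $0$ in $B$, at the generic point of $X$. By Proposition \ref{allorders}, the resulting tuples $(\sigma_A,\sigma_A\eta_{1,A},\dots,\sigma_A\eta_{q,A})$ define a formal section of $B'\to B$ through $0'$. By Artin's approximation theorem \cite{Ar}, there is a section through $0'$ over an \'etale neighborhood of $0$. We take $\eta_{i,B}=\alpha_i/\sigma$.

For $b$ near $0$ the divisor of $\sigma_b$ is reduced and $H^1(\cX_b,\C)=0$. The closed forms $\eta_{i,b}$ then have at most simple poles, so they are logarithmic by Remark \ref{facts} a).
\end{proof}

\begin{example} \label{degenerate}
Non-degeneracy cannot be omitted. Take affine coordinates $(w,y_1,y_2)$ on $\P^3$, numbers $\lambda_0,\lambda_1,\lambda_2$ independent over $\Q$, and
$$\eta_t=\lambda_0\,\frac{w\,dw}{(1+w)(w-t)}+\sum_{a=1}^2\lambda_a\dlog(1+w^2y_a).$$
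The line $V=\C\eta_0$ has $r(V)=2$, and $\omega=F\eta_0$ has no zeros in codimension one. But the plane $w=0$ is invariant and is not a pole. The forms $\omega_t=F\,\frac{w-t}{w}\,\eta_t$ are regular and integrable, and they deform $\omega$. For very general $t$, Corollary \ref{constants} shows that the closed forms proportional to $\omega_t$ are the constant multiples of $\eta_t$. So $\sigma$ would have a pole along $w=0$.

Here the nearby foliations are still defined by logarithmic forms, which have one more pole and a divisor of zeros. We do not know whether all foliations near a degenerate one of higher rank are defined by closed rational forms.
\end{example}

\subsection{The tangent space.}

\begin{theorem} \label{main3}
Let $V$ be a non-degenerate logarithmic foliation of higher rank.

a) The space $T(\omega)$ consists exactly of the forms
\begin{equation} \label{tangent}
\alpha=F\Big(h\,\eta+\sum_i(du_i+\delta_i)\wedge\hat\eta_i\Big),
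\end{equation}
where $\delta_i\in\Lambda(D)$, the functions $h,u_i\in K$ have polar divisor at most $D$, and $u_i-\lambda_{ij}h$ is regular along $D_j$ for all $i,j$.

b) Suppose that any three of the $D_j$ meet in codimension at least three, and that the vectors $(\lambda_{ij})_i$ and $(\lambda_{ik})_i$ are different whenever $j\ne k$ and $D_j\cap D_k\ne\emptyset$. Then $\cF_q(X,D)$ is smooth at $\omega$, of dimension
$$q\,(\dim\Lambda(D)-q)+\sum_j\dim|D_j|,$$
and $\rho:\P(D)\dashrightarrow\cF_q(X,D)$ is \'etale at $(V,F_1,\dots,F_m)$. In particular, the closure of the image of $\rho$ is a generically reduced irreducible component, and it is the only component through $\omega$.
\end{theorem}

\begin{proof}
a) By Corollary \ref{formal} with $A=\C[\epsilon]$ and Remark \ref{facts} a), every $\alpha\in T(\omega)$ has an expression \eqref{tangent} with $h,u_i\in K$ and $\delta_i\in\Lambda_K$. Conversely, any such expression makes $\omega+\epsilon\alpha$ integrable. Proposition \ref{firstorder} says that $\alpha$ is regular exactly under the stated conditions.

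b) We first show that the derivative of $\rho$ is surjective. Let $\cJ$ be the ideal sheaf generated by the products $F/F_j$. In a local relation $\sum_jF'_j/F_j=0$ every term is regular. So there is an exact sequence
\begin{equation} \label{resolution}
0\to\cO_X^{m-1}\to\bigoplus_j\cO_X(D_j)\to\cJ(D)\to0,
\end{equation}
as in \cite[Section 8]{CGM}. It follows that $\cO_X/\cJ$ has no associated points of codimension greater than two.

Let $\alpha$ be as in a), and put $G=Fh\in H^0(X,\cO_X(D))$. At a point of codimension at most two, either $\cJ$ is the unit ideal, or exactly two of the equations vanish and $\cJ=(F_j,F_k)$. In the second case
$$Fu_i-\lambda_{ij}G\in(F_j),\qquad Fu_i-\lambda_{ik}G\in(F_k).$$
Choosing $i$ with $\lambda_{ij}\ne\lambda_{ik}$ we get $G\in(F_j,F_k)$. Hence $G$ is a section of $\cJ(D)$. Since $H^1(X,\cO_X)=0$, the sequence \eqref{resolution} gives $h=\sum_jF'_j/F_j$ with $F'_j\in H^0(X,\cO_X(D_j))$. The function $u_i-\sum_j\lambda_{ij}F'_j/F_j$ has no poles, so it is constant. Therefore $\alpha$ is of the form \eqref{derivative}.

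Next we show that the derivative is injective. If \eqref{derivative} belongs to $\C\omega$, then each closed form $du_i+\delta_i$ is a $K$-linear combination of the $\eta_k$. Its coefficients are first integrals, so it belongs to $V$ by Corollary \ref{constants}. Taking residues, $du_i=0$ and $\delta_i\in V$. Then $h$ is constant, so $F'_j\in\C F_j$ for all $j$, and the tangent vector to $\P(D)$ is zero.

Thus $\rho$ is unramified at our point, and
$$\dim\P(D)\le\dim_\omega\cF_q(X,D)\le\dim T(\omega)/\C\omega=\dim\P(D).$$
All the assertions follow.
\end{proof}

\begin{remark}
The condition on triple intersections is needed for the surjectivity of the derivative, although it is not needed for stability. Take $q=1$ and an arrangement as in Example \ref{examples} b), with $F_3=F_1+F_2$. There are linear forms $G\ne0$ and $H$ in $F_1,F_2$ such that $F_j$ divides $H-\lambda_{1j}G$ for $j=1,2,3$. Indeed, these are three linear conditions on four unknowns, and $G=0$ would force $H=0$. For a general quadratic form $Q$, the functions
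$$h=\frac{QG}{F_1F_2F_3},\qquad u_1=\frac{QH}{F_1F_2F_3}$$
define an element of $T(\omega)$. An element of $T(\omega)$ determines $h$ up to an additive constant, by the argument for injectivity above. This $h$ has order $-2$ along $F_1=F_2=0$, while the functions $h$ in \eqref{derivative} have order at least $-1$. So this tangent vector is not in the image of the derivative of $\rho$, and yet all the foliations near $\omega$ are logarithmic by Theorem \ref{main2}.
\end{remark}

\end{document}
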